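\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

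\begin{document}

\title{Height filtrations on varieties with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic, and let $F$ be a principal $G$-bundle on a smooth projective curve. Let $Y$ be any projective $G$-variety and $M$ any linearized line bundle on $Y$.

We compute the height filtration of $F\times_GM$ on the generic fibre of $F\times_GY$. When $M$ is nef, it is given by the Bia{\l}ynicki-Birula cells of the Harder--Narasimhan cocharacter. For ample line bundles on flag varieties this is due to Fan--Luo--Qu and Chen--Yuan. Applying the result to Hilbert schemes, we determine the pseudo-effective cones of cycles of every dimension on flag bundles and on smooth spherical bundles.

Over number fields we prove the same description up to an error independent of the field and of the bundle. We also show that it fails for non-reductive groups, and that over bases of dimension at least two it fails even up to a bounded error.
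\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Height filtrations and successive minima}\label{intro:main}
Let $k$ be an algebraically closed field and let $K=k(C)$ be the function field of a smooth projective curve. A flat projective family $\pi:\cX\to C$ with generic fibre $X$ and a line bundle $\cL$ on $\cX$ determine the geometric height
\[
h_\cL(x)=\frac{\cL\cdot\overline{\{x\}}}{\deg(x)},\qquad x\in X(\Kb).
\]
Write $Z_t\subseteq X_{\Kb}$ for the Zariski closure of the points of height less than $t$. Following \cite{FLQ}, the family $(Z_t)_{t\in\R}$ is the \emph{height filtration}, and the values of $t$ where it jumps are the \emph{successive minima}. They refine the minima $e_i=\inf\{t:\dim Z_t\ge\dim X-i+1\}$ of Zhang \cite{Zhang}, of which $e_1$ is the \emph{essential minimum}.

Few height filtrations are known explicitly. Burgos Gil, Philippon and Sombra \cite{BPS} treated toric heights, and Hultberg \cite{Hultberg} studied toric bundles. Fan, Luo and Qu \cite[Theorem 2.1]{FLQ} considered a flag bundle $F/P$ with a relatively ample line bundle in characteristic zero. They proved that $Z_t$ is a union of Schubert cells, selected by the canonical reduction of $F$. Chen and Yuan \cite{CY} extended this to positive characteristic. Our first result removes the hypothesis that the fibre is a flag variety.

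Let $G$ be a connected reductive group over $k$, with a maximal torus and a Borel subgroup $T\subseteq B$. Let $Y$ be a \emph{projective $G$-variety}, by which we mean an integral projective scheme with a $G$-action and some ample linearized line bundle. It may be singular and may have infinitely many orbits. For a linearized line bundle $M$ on $Y$ and a principal $G$-bundle $F$ on $C$, put
\[
\cX=F\times_GY,\qquad \cL=F\times_GM.
\]

Let $F_Q$ be the canonical reduction of $F$ to a parabolic subgroup $Q\supseteq B$, and let $\nu\in X(T)^\vee_\Q$ be its degree. In positive characteristic these are taken after a Frobenius pull-back and normalized; see \S\ref{sec:canonical}. A $\Kb$-point of the generic fibre of $F_Q$ identifies $X_{\Kb}$ with $Y_{\Kb}$. For a $Q$-stable subset $Z\subseteq Y$, the subset $Z_{\Kb}\subseteq X_{\Kb}$ does not depend on this point.

Let $\mathbb G_m$ act on $Y$ through a positive integral multiple of $\nu$, and let $Y_j$ be the connected components of the fixed locus. The Bia{\l}ynicki-Birula cells \cite{BB}
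\[
Y_j^+=\Big\{y\in Y:\lim_{z\to0}z\cdot y\in Y_j\Big\}
\]
are locally closed and $Q$-stable, and they partition $Y$. Put $\zeta_j=\pr{\nu}{\chi}\in\Q$, where $\chi$ is the character of $T$ on the fibre of $M$ at any $T$-fixed point of $Y_j$.

\begin{thmA}[Theorem \ref{thm:nef}]\label{A}
The height $h_\cL$ is bounded below if and only if $M$ is nef. In that case, for every $t\in\R$,
\[
Z_t=\coprod_{\zeta_j<t}(Y_j^+)_{\Kb}.
\]
\end{thmA}

Thus the filtration is finite, the successive minima are the rational numbers $\zeta_j$, and $e_i=\min\{\zeta_j:\dim Y_j^+\ge\dim Y-i+1\}$. For $Y=G/P$ and $M=M_\lambda:=G\times_Pk_\lambda$, the cells are the $QwP/P$ and the numbers are $\pr{\nu}{w\lambda}$. Taking $\lambda$ strictly antidominant, so that $M_\lambda$ is ample, gives the theorems of \cite{FLQ,CY}.

There is also a formula with no positivity assumption. The \emph{weights} of a $T$-module will mean the numbers $\pr{\nu}{\chi}$, for the characters $\chi$ occurring in it. For a $Q$-stable closed subvariety $Z\subseteq Y$ and an ample linearized line bundle $A$, set
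\begin{equation}\label{eq:tau}
\begin{aligned}
\sigma(Z,M)&=\sup\{s/n: n\ge1,\ s\text{ is a weight of }H^0(Z,nM)\},\\
\tau(Z,M)&=\lim_{\varepsilon\to0^+}\sigma(Z,M+\varepsilon A)\in\R\cup\{-\infty\}.
\end{aligned}
\end{equation}
Here $\varepsilon$ is rational, $\sup\emptyset=-\infty$, and subvarieties are always integral.

\begin{thmA}[Theorem \ref{thm:all}]\label{B}
For any $M$ and $t$, the set $Z_t$ is the closure of the union of the $Z_{\Kb}$, where $Z$ runs over the $Q$-stable closed subvarieties of $Y$ with $\tau(Z,M)<t$.
\end{thmA}

In particular the height filtration always depends on $(C,F)$ only through $\nu$. It is finite for every $M$ when $Q$ has finitely many orbits in $Y$.

The proof keeps the two steps of \cite{FLQ}: a lower bound for heights, and the construction of a dense set of small points. The comparison of weights with slopes comes from Schieder \cite{Schieder} and from \cite{CY}. The link between small points and pseudo-effectivity is that of Balla\"y \cite{Ballay}. In place of relative positions and Demazure modules, we use the smallest $Q$-stable subvariety through a given point.

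\subsection{Subvarieties and pseudo-effective cones}
Theorem \ref{A} concerns horizontal curves in $\cX$. It applies, however, to the components of the Hilbert scheme of $Y$, and so it controls subvarieties of every dimension.

Let $Z\subseteq Y$ be a $B$-stable closed subvariety, and let $v(Z)$ be its numerical class in a fibre of $\cX$. A reduction $F_B$ of $F$ to $B$ over a finite cover of $C$ gives a cycle $F_B\times_BZ$. Push it forward to $\cX$ and divide by the degree of the cover. For $Y$ as in the next theorem, we show that these classes tend to a rational class $s(Z)$ when the normalized degree of $F_B$ tends to $\nu$.

\begin{thmA}[Theorem \ref{thm:cone} and Corollary \ref{cor:flag}]\label{C}
Suppose that $Y$ is smooth and has finitely many $B$-orbits. For $m\ge1$, the pseudo-effective cone of $m$-cycles on $\cX$ is spanned by the $v(Z)$ with $\dim Z=m$ and the $s(Z)$ with $\dim Z=m-1$, where $Z$ runs over the $B$-orbit closures. For $Y=G/P$ the cone is simplicial.
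\end{thmA}

Fulger \cite{Fulger} computed these cones for projective bundles, and Karmakar \cite{Karmakar} treated certain products of two projective bundles. For Grassmann and flag bundles, the cases of curves and of divisors are in \cite{BP,BHP,FLQ}. Bounding heights of cycles through Hilbert or Chow points is an idea of Cornalba--Harris \cite{CH} and Bost \cite{Bost94}.

\subsection{Number fields}\label{intro:nf}
Over number fields the exact analogue of Theorem \ref{A} is false. The trivial bundle would give a single minimum, whereas the Fubini--Study height on $\PP^n_\Q$ has the minima $\frac12\log i$ for $1\le i\le n+1$ \cite{BPS}. We show that the discrepancy is uniformly bounded.

Let $G$ be a split connected reductive group over $\Q$, with $T\subseteq B$ split. Let $V=\Q^n$ be a representation whose coordinate functions $y_1,\dots,y_n$ are $T$-eigenvectors in $V^\vee$, with characters $\chi_1,\dots,\chi_n$. Let $Y$ be a $G$-stable closed subvariety of the space $\PP^{n-1}_{\Qb}$ of lines in $V$.

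For a number field $K$, the role of the bundle is played by an adelic point $g\in G(\A_K)$. It defines the twisted height
\[
h_g(y)=\sum_v n_v\log\|g_vy\|_v,\qquad n_v=\frac{[K'_v:\Q_v]}{[K':\Q]}.
\]
The sum is over the places of a number field $K'\supseteq K$ over which $y$ is defined. The norms are the maximum norm at finite places and the Euclidean norm at infinite places, for the absolute values extending the usual ones on $\Q$.

Let $E$ be the Hermitian vector bundle dual to $(K^n,\|g_v\cdot\|_v)$, with degrees normalized by the $n_v$. Let $E^{\ge t}$ be the largest step of its Harder--Narasimhan filtration with all slopes at least $t$, and let $\Sigma_t\subseteq Y$ be the common zero locus of $E^{\ge t}$. Finally, for $\nu\in X(T)_\R^\vee$ put
\[
Y_{<t}=\{y\in Y: y_i=0\text{ whenever }\pr{\nu}{\chi_i}\ge t\}.
\]

\begin{thmA}[Theorem \ref{thm:nf}]\label{D}
There is a constant $c$, depending only on $G$, $V$ and $Y$, with the following property. For every number field $K$ and every $g\in G(\A_K)$, there are $\gamma\in G(\Qb)$ and a dominant $\nu$ such that the height filtration of $h_g$ on $Y$ satisfies
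\[
\Sigma_{t-2c}\subseteq\gamma Y_{<t-c}\subseteq Z_t\subseteq\Sigma_t\qquad\text{for all }t\in\R.
\]
\end{thmA}

If $Y=G/P$ is embedded by $M_\lambda$, then $Y_{<t}$ is the union of the cells $BwP/P$ with $\pr{\nu}{w\lambda}<t$. So the theorem of \cite{FLQ} holds over all number fields after a bounded shift of $t$. For $Y=\PP^{n-1}$, Theorem \ref{D} is a form of the absolute Siegel lemma of Roy and Thunder \cite{RT}, whose rank two case we use. We do not determine the best value of $c$.

\subsection{The limits of the formula}
One might hope to extend Theorem \ref{A} to all locally trivial polarized families, or to all function fields. Neither is possible.

\begin{thmA}[Theorems \ref{thm:borel} and \ref{thm:base}]\label{E}
\leavevmode
\begin{enumerate}
\item Let $\cW\to\PP^1$ be any projective family with an ample line bundle. There is a polarized fibre bundle over $\PP^1$, with structure group a Borel subgroup of $\SL_2$, whose height filtration on a dense open set is pulled back from $\cW$. The essential minimum of such a bundle can be irrational.
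\item Over any polarized normal projective variety of dimension $n\ge2$, there are $\PP^{n-1}$-bundles on which the infimum of the relative anticanonical height is arbitrarily large.
\end{enumerate}
\end{thmA}

In (2), the formula of Theorem \ref{A} would make this infimum at most $0$, whatever cocharacter one used.

\subsection{Example: Grassmann bundles}
Let $E$ be a vector bundle of rank $4$ on $C$, and let $\cX=\operatorname{Gr}_2(E)$ be the bundle of rank two quotients, with $\cL=\cO(1)$. Then $\nu=(\mu_1\ge\dots\ge\mu_4)$ lists the Harder--Narasimhan slopes of $E$, or the normalized slopes of a high Frobenius pull-back.

Index the Schubert varieties $S_{ij}$ so that $\pr{\nu}{w\lambda}=\mu_i+\mu_j$. Then $S_{34}$ is a point, $S_{24}$ is a line, $S_{23}$ and $S_{14}$ are planes, and $S_{13}$ is a hyperplane section. By Theorem \ref{C}, the pseudo-effective cone of $3$-cycles has the extremal rays $v(S_{13})$, $s(S_{23})$ and $s(S_{14})$. Formula \eqref{eq:chevalley} below gives
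\[
\cL^3\cdot s(S_{23})=2(\mu_2+\mu_3+\mu_4),\qquad
\cL^3\cdot s(S_{14})=\mu_1+\mu_2+\mu_3+3\mu_4 .
\]
Hence a surface $S\subseteq X$ of class $a[S_{23}]+b[S_{14}]$ satisfies
\[
\cL^3\cdot\overline S\ \ge\ 2a(\mu_2+\mu_3+\mu_4)+b(\mu_1+\mu_2+\mu_3+3\mu_4).
\]
For every $E$, $a$ and $b$, the right side is the exact infimum over effective cycles of this class on $X_{\Kb}$, once intersection numbers are divided by the degree of the field of definition.

\section{Height filtrations and successive minima}

We use the notation of \S\ref{intro:main} and write $f$ for the numerical class of a fibre of $\pi$. Let $\zeta_M:Y(k)\to\Q$ be the function equal to $\zeta_j$ on $Y_j^+$. It is additive in $M$. This section proves the following statements.

\begin{thm}\label{thm:nef}
The height $h_\cL$ is bounded below if and only if $M$ is nef. In that case $\{\zeta_M<t\}$ is closed in $Y$ and $Z_t=\{\zeta_M<t\}_{\Kb}$ for all $t$.
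\end{thm}

\begin{thm}\label{thm:all}
For any $M$, the set $Z_t$ is the closure of $\bigcup Z_{\Kb}$, the union being over the $Q$-stable closed subvarieties $Z\subseteq Y$ with $\tau(Z,M)<t$.
\end{thm}

\begin{cor}\label{cor:min}
If $M$ is nef, then $\inf h_\cL=\zeta_M(y)$ for some $B$-fixed point $y\in Y$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:nef}, $\inf h_\cL=\min\zeta_M$. The locus where this minimum is attained is closed, nonempty and $B$-stable. Borel's fixed point theorem applies to it.
\end{proof}

\subsection{The strongly canonical reduction}\label{sec:canonical}
A principal bundle is \emph{strongly semistable} if its pull-back to every finite cover is semistable. Covers are always smooth connected projective curves.

There exist a finite cover $C'\to C$ of some degree $e$, a parabolic subgroup $Q\supseteq B$ with Levi factor $L\supseteq T$, and a reduction $F_Q$ of $F_{C'}$ with the following properties.
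\begin{enumerate}
\item The $L$-bundle $F_Q\times_QL$ is strongly semistable.
\item Let $\nu$ be the rational cocharacter of the centre of $L$ with $\pr{\nu}{\chi}=\frac1e\deg(F_Q\times_Qk_\chi)$ for all characters $\chi$ of $Q$. Then $\nu$ is positive on the simple roots outside $L$.
\end{enumerate}
In characteristic zero one takes $C'=C$ and the canonical reduction of Behrend \cite{Behrend}. In positive characteristic one takes a power of Frobenius, by Langer \cite[Theorem 5.1]{Langer}. Replacing $C$ by $C'$ multiplies both $h_\cL$ and $\nu$ by $e$. \emph{For the rest of this section we may therefore assume $C'=C$.}

By (2), the roots of $Q$ are those on which $\nu$ is nonnegative. So for a $Q$-module $V$, the sum $V_{\ge s}$ of the $T$-eigenspaces of weight at least $s$ is a $Q$-submodule. Also, for $q\in Q$ the conjugate of $q$ by $z\in\mathbb G_m$ tends to an element of $L$ as $z\to0$. Since $L$ is connected and commutes with $\mathbb G_m$, it preserves each $Y_j$. This shows that the cells $Y_j^+$ are $Q$-stable.

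The next lemma is essentially \cite[Proposition 5.1]{Schieder}, as extended in \cite{CY}.

\begin{lem}\label{lem:slope}
Let $V$ be a finite-dimensional $Q$-module with all weights in $[a,b]$. Let $D\to C$ be a cover of degree $d$, let $E$ be the pull-back of $F_Q\times_QV$ to $D$, and let $N$ be a line bundle on $D$. If there is a nonzero map $E\to N$, then $\deg N\ge da$. If there is a nonzero map $N\to E$, then $\deg N\le db$.
\end{lem}

\begin{proof}
Using a composition series, we may assume that $V$ is simple. Then the unipotent radical of $Q$ acts trivially and the connected centre of $L$ acts by scalars. So $V$ has a single weight $s$, and taking determinants shows that $E$ has slope $ds$. By \cite[Theorems 3.18 and 3.23]{RR}, a strongly semistable $L$-bundle gives a semistable vector bundle in any representation on which the connected centre acts by scalars. Thus $E$ is semistable, and both claims follow.
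\end{proof}

\subsection{Weights of sections}

\begin{lem}\label{lem:weights}
Let $Z\subseteq Y$ be a $Q$-stable closed subvariety.
\begin{enumerate}
\item $\sigma(Z,M)\le\max_Z\zeta_M$, with equality if $M$ is ample.
\item The limit $\tau(Z,M)$ in \eqref{eq:tau} exists and does not depend on $A$.
\item If $M$ is nef, then $\tau(Z,M)=\max_Z\zeta_M$, and $\{\zeta_M<t\}$ is closed for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathbb G_m$ act through $m\nu$. For $y\in Z(k)$, the orbit map extends to an equivariant morphism $\A^1\to Z$ sending $1$ to $y$ and $0$ to the limit $y_0$. The pull-back of $nM$ to $\A^1$ is generated by a section on which $z$ acts by $z^{mn\zeta_M(y)}$, and $z$ acts on the coordinate function of $\A^1$ by $z^{-1}$. Hence a $T$-eigensection of $nM$ on $Z$ which is nonzero at $y$ has weight at most $n\zeta_M(y)$. This proves the inequality.

If $nM$ is globally generated, some eigensection on $Y$ is nonzero at $y_0$. Its weight is $n\zeta_M(y)$. It is nonzero at $y$, because its zero locus is closed and $T$-stable. This gives equality for ample $M$. It also shows that $\{\zeta_M<t\}$ is then the base locus of $H^0(Y,nM)_{\ge nt}$, and so is closed.

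(2) Since $Z$ is integral, products of nonzero sections are nonzero. So $\sigma(Z,\cdot)$ is homogeneous and superadditive, and it extends to linearized $\Q$-line bundles. Therefore $\sigma(Z,M+\varepsilon A)-\varepsilon\sigma(Z,A)$ is nondecreasing in $\varepsilon$, and the limit exists. If $A'$ and $lA-A'$ are ample, then
\[
\sigma(Z,M+l\varepsilon A)\ge\sigma(Z,M+\varepsilon A')+\varepsilon\sigma(Z,lA-A').
\]
By symmetry the limit does not depend on $A$.

(3) The bundle $M+\varepsilon A$ is ample, so $\sigma(Z,M+\varepsilon A)=\max_Z(\zeta_M+\varepsilon\zeta_A)$, which tends to $\max_Z\zeta_M$. The functions $\zeta_M$ and $\zeta_A$ take finitely many values. Choose $t'<t$ such that $\zeta_M$ has no value in $[t',t)$. For small $\varepsilon$ we have $\{\zeta_M<t\}=\{\zeta_{M+\varepsilon A}<t'\}$, which is closed.
\end{proof}

\subsection{Proof of Theorems \ref{thm:nef} and \ref{thm:all}}
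For $x\in X(\Kb)$, let $Z(x)$ be the smallest closed $Q$-stable subset of $Y$ with $x\in Z(x)_{\Kb}$. It is irreducible, because $Q$ is connected. The theorems rest on two propositions.

\begin{prop}\label{prop:lower}
For every $x\in X(\Kb)$ we have $h_\cL(x)\ge\tau(Z(x),M)$.
\end{prop}

\begin{prop}\label{prop:dense}
If $Z\subseteq Y$ is a $Q$-stable closed subvariety and $\tau(Z,M)<t$, then the points of $Z_{\Kb}$ of height less than $t$ are Zariski dense in it.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Proposition \ref{prop:lower}, every point of height less than $t$ lies in the union. By Proposition \ref{prop:dense}, every member of the union lies in $Z_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Let $M$ be nef. By Lemma \ref{lem:weights}(3), $\tau(Z,M)<t$ if and only if $Z$ lies in the closed $Q$-stable set $\{\zeta_M<t\}$. The irreducible components of this set are $Q$-stable, so Theorem \ref{thm:all} gives the formula. In particular $h_\cL\ge\min\zeta_M$.

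Suppose instead that $M\cdot\Gamma<0$ for a curve $\Gamma\subseteq Y$, and let $Z$ be the closure of $Q\Gamma$. For small $\varepsilon$, every section on $Z$ of a positive multiple of $M+\varepsilon A$ vanishes on all the curves $q\Gamma$, and so is zero. Thus $\tau(Z,M)=-\infty$, and $h_\cL$ is unbounded below by Proposition \ref{prop:dense}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Put $Z=Z(x)$. The point $x$ extends to a $C$-morphism $x:D\to F_Q\times_QZ$, where $D\to C$ is a cover of some degree $d$, and $h_\cL(x)=\frac1d\deg x^*\cL$.

Let $s$ be a weight of $H^0(Z,nM)$, and put $V=H^0(Z,nM)_{\ge s}$. The base locus of $V$ is a proper closed $Q$-stable subset of $Z$. By minimality of $Z$, it does not contain $x$. So the evaluation map $(F_Q\times_QV)_D\to x^*(n\cL)$ is nonzero, and Lemma \ref{lem:slope} gives $nh_\cL(x)\ge s$. Hence $h_\cL(x)\ge\sigma(Z,M)$.

This holds for every linearized line bundle. With $\cA=F\times_GA$ we obtain
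\[
h_\cL(x)+\varepsilon h_\cA(x)\ge\sigma(Z,M+\varepsilon A),
\]
and we let $\varepsilon\to0$. \qed

\subsection{Proof of Proposition \ref{prop:dense}}
We use the duality theorem of Boucksom, Demailly, P\u aun and Peternell \cite{BDPP}, which holds in every characteristic by \cite[Theorem 1.4]{Das}. It says that if a $\Q$-line bundle $N$ on a projective variety $\cZ$ of dimension $r+1$ is not pseudo-effective, then there are a projective birational morphism $\mu:\cZ'\to\cZ$ and very ample divisors $H_1,\dots,H_r$ on $\cZ'$ with $\mu^*N\cdot H_1\cdots H_r<0$.

Put $\cZ=F_Q\times_QZ$, and choose $t'\in\Q$ with $\tau(Z,M)<t'<t$. We claim that $\cL-t'f$ is not pseudo-effective on $\cZ$. Suppose that it is. Choose an integer $b$ such that $\cA+bf$ is ample. Then $\cL+\varepsilon\cA-(t'-\varepsilon b)f$ is big on $\cZ$ for every rational $\varepsilon>0$. So for some $n\ge1$, a line bundle of degree $n(t'-\varepsilon b)$ on $C$ has a nonzero map to
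\[
\pi_*\big(n(\cL+\varepsilon\cA)|_\cZ\big)=F_Q\times_QH^0\big(Z,n(M+\varepsilon A)\big).
\]
By Lemma \ref{lem:slope}, $\sigma(Z,M+\varepsilon A)\ge t'-\varepsilon b$. Letting $\varepsilon\to0$ gives $\tau(Z,M)\ge t'$, a contradiction.

Apply the duality theorem to $N=\cL-t'f$. A general complete intersection $\Gamma$ of members of $|H_1|,\dots,|H_r|$ is an irreducible curve. It can be chosen not to lie over any given proper closed subset of $\cZ$. It dominates $C$, since $\mu^*f\cdot H_1\cdots H_r>0$. Its image in $\cZ$ therefore gives a point of $Z_{\Kb}$ of height $(\mu^*\cL\cdot\Gamma)/(\mu^*f\cdot\Gamma)<t'$, and these points are dense. \qed

\section{Subvarieties and pseudo-effective cones}

In this section $Y$ is a smooth projective $G$-variety with finitely many $B$-orbits, and $m\ge1$. We write $N_m(\cX)$ for the real vector space of $m$-cycles modulo numerical equivalence, and $\overline{\operatorname{Eff}}_m(\cX)$ for the closure of the cone of effective classes. The classes $s(Z)$ are constructed in \S\ref{sec:classes}.

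\begin{thm}\label{thm:cone}
The cone $\overline{\operatorname{Eff}}_m(\cX)$ is spanned by the $v(Z)$ with $\dim Z=m$ and the $s(Z)$ with $\dim Z=m-1$, where $Z$ runs over the $B$-orbit closures in $Y$.
\end{thm}

For $Y=G/P$ and $w\in W/W_P$, let $S_w=\overline{BwP}/P$, where $W$ and $W_P$ are the Weyl groups. For a character $\lambda$ of $P$, put $\cL_\lambda=F\times_GM_\lambda$, and write the Chevalley formula on $G/P$ as $M_\lambda\cdot[S_w]=\sum_{w'}c_{w,w'}(\lambda)[S_{w'}]$.

\begin{cor}\label{cor:flag}
For $Y=G/P$, the generators in Theorem \ref{thm:cone} are linearly independent, and
\begin{equation}\label{eq:chevalley}
\cL_\lambda\cdot s(S_w)=\pr{\nu}{w\lambda}\,v(S_w)+\sum_{w'}c_{w,w'}(\lambda)\,s(S_{w'}).
\end{equation}
\end{cor}

\subsection{Numerical classes and Hilbert schemes}
We use a theorem of Hirschowitz \cite{Hirschowitz,FMSS}: on a projective variety with an action of a connected solvable linear group, every effective cycle is rationally equivalent to an effective combination of stable subvarieties.

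Let $K_G(Y)$ be the Grothendieck group of equivariant vector bundles on $Y$. Since $Y$ is smooth, it is also that of equivariant coherent sheaves. An element $\xi\in K_G(Y)_\Q$ twists to a class $\xi_F$ on $F\times_GY$.

\begin{lem}\label{lem:span}
Every class in the Chow group $\mathrm{CH}^m(Y)_\Q$ is of the form $\ch_m(\xi)$ with $\xi\in K_G(Y)_\Q$. Every class in $\mathrm{CH}^m(\cX)_\Q$ is numerically equivalent to $\ch_m(\xi_F)+f\cdot\ch_{m-1}(\theta_F)$ for some $\xi,\theta\in K_G(Y)_\Q$.
\end{lem}

\begin{proof}
Let $Z$ be a $B$-orbit closure of codimension $m$. The subvariety $G\times_BZ\subseteq G/B\times Y$ is $G$-stable and flat over $G/B$. Let $N$ be an ample linearized line bundle on $G/B$, let $n=\dim G/B$, and put
\[
\xi=(\mathrm{pr}_Y)_*\big([\cO_{G\times_BZ}]\cdot(1-[N^{\vee}])^n\big)\in K_G(Y).
\]
If we forget the action, $(1-[N^\vee])^n$ is $(N^n)$ times the class of the point $B/B$. Thus $\xi$ becomes $(N^n)[\cO_Z]$, and $\ch_m(\xi)=(N^n)[Z]$.

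The $B$-orbit closures generate the Chow groups of $Y$ and of $Y_{\Kb}$. This proves the first claim, which is also clear in codimension zero. The map $\mathrm{CH}^m(X)_\Q\to \mathrm{CH}^m(X_{\Kb})_\Q$ is injective. So any class on $\cX$ agrees on the generic fibre with some $\ch_m(\xi_F)$. The difference is supported on finitely many closed fibres, and the first claim applies to each of them.
\end{proof}

Let $H$ be a reduced irreducible component of the Hilbert scheme of $Y$ parametrizing subschemes of dimension $m-1$. It is a projective $G$-variety. For a $G$-bundle $F'$ on a smooth projective curve $D$, a section of $F'\times_GH\to D$ gives a flat family $\cZ\subseteq F'\times_GY$. Square brackets will denote the top-dimensional cycle of a scheme.

\begin{lem}\label{lem:det}
For $\xi\in K_G(Y)_\Q$ there is a linearized $\Q$-line bundle $\Lambda$ on $H$ with the following property. For all $D$ and $F'$, the degree of $F'\times_G\Lambda$ along a section of $F'\times_GH$ equals $\ch_m(\xi_{F'})\cdot[\cZ]$.
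\end{lem}

\begin{proof}
Choose $a_1,\dots,a_{m+1}\in\Q$ such that $\sum_ja_jj^i$ is $0$ for $0\le i<m$ and is $1$ for $i=m$. Put $\xi'=\sum_ja_j\psi^j\xi$, where the $\psi^j$ are the Adams operations. Then $\ch_i(\xi'_{F'})=0$ for $i<m$, and $\ch_m(\xi'_{F'})=\ch_m(\xi_{F'})$.

Let $p$ be the projection from the universal family to $H$, and put $\Lambda=\det Rp_*\xi'$. The determinant of cohomology is additive and commutes with base change \cite{KM}. Hence $\Lambda$ is linearized, and its formation commutes with twisting by $F'$. By Riemann--Roch on $D$, the degree in question is
\[
\chi(\cZ,\xi'_{F'})-\chi(\cO_D)\,\chi(\cZ_0,\xi'_{F'}),
\]
where $\cZ_0$ is a closed fibre. Now apply Hirzebruch--Riemann--Roch on $F'\times_GY$. The first term is $\ch_m(\xi_{F'})\cdot[\cZ]$, since $\dim\cZ=m$. The second vanishes, since $\dim\cZ_0=m-1$.
\end{proof}

\subsection{The horizontal classes}\label{sec:classes}
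A point $x$ of the generic fibre of $F/B$, defined over a cover $D\to C$ of degree $d$, gives a reduction $F_B$ of $F_D$ to $B$. Its \emph{normalized degree} $\delta\in X(T)^\vee_\Q$ is given by
\[
\pr{\delta}{\chi}=\tfrac1d\deg(F_B\times_Bk_\chi)=h_{\cL_\chi}(x).
\]

\begin{lem}\label{lem:borel}
There are reductions $F_{B,n}$, over covers $D_n\to C$, whose normalized degrees $\delta_n$ tend to $\nu$.
\end{lem}

\begin{proof}
The only $B$-fixed point of $G/B$ is $B/B$. By Corollary \ref{cor:min}, $\inf h_{\cL_\lambda}=\pr{\nu}{\lambda}$ for every strictly antidominant $\lambda$. Choose such characters $\lambda_1,\dots,\lambda_l$ spanning $X(T)_\Q$, and choose reductions with $\pr{\delta_n-\nu}{\sum_i\lambda_i}\to0$. Each term $\pr{\delta_n-\nu}{\lambda_i}$ is nonnegative, so each tends to zero.
\end{proof}

Let $Z\subseteq Y$ be a $B$-stable closed subscheme of dimension $m-1$. Let $s_n(Z)\in N_m(\cX)$ be the push-forward of $[F_{B,n}\times_BZ]$, divided by the degree of $D_n\to C$.

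The subscheme $Z$ is a $B$-fixed point of some component $H$. Given $\xi$, let $\Lambda$ be as in Lemma \ref{lem:det}, and let $\chi\in X(T)_\Q$ be the character of $B$ on its fibre at this point. The lemma gives $\ch_m(\xi_F)\cdot s_n(Z)=\pr{\delta_n}{\chi}$, which tends to $\pr{\nu}{\chi}=\zeta_\Lambda(Z)$. Moreover $f\cdot\ch_{m-1}(\theta_F)\cdot s_n(Z)=\ch_{m-1}(\theta)\cdot[Z]$ for all $n$. By Lemma \ref{lem:span}, the limit $s(Z)=\lim s_n(Z)$ exists and is determined by
\begin{equation}\label{eq:s}
\big(\ch_m(\xi_F)+f\cdot\ch_{m-1}(\theta_F)\big)\cdot s(Z)=\zeta_\Lambda(Z)+\ch_{m-1}(\theta)\cdot[Z].
\end{equation}
So $s(Z)$ is a rational pseudo-effective class, independent of the chosen reductions. If $[Z]=\sum a_i[Z_i]$, then the $Z_i$ are $B$-orbit closures and $s(Z)=\sum a_is(Z_i)$, because the same identity holds for $s_n$.

\subsection{Proof of Theorem \ref{thm:cone}}
The listed classes span a rational polyhedral subcone of $\overline{\operatorname{Eff}}_m(\cX)$. Let $\eta=\ch_m(\xi_F)+f\cdot\ch_{m-1}(\theta_F)$ be a rational class which is nonnegative on them. By duality and Lemma \ref{lem:span}, it suffices to show that $\eta\cdot[\cZ]\ge0$ for every subvariety $\cZ\subseteq\cX$ of dimension $m$.

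Since $\eta$ is nonnegative on the $v(Z)$, Hirschowitz's theorem shows that $\ch_m(\xi)$ is nonnegative on all effective $m$-cycles of $Y$. This settles the case where $\cZ$ lies in a fibre.

Otherwise $\cZ$ is flat over $C$, and it defines a section of $F\times_GH$ for some component $H$. The bundle $\Lambda$ on $H$ is nef. Indeed, by Lemma \ref{lem:det} with $F'$ trivial, its degree on any curve $D\to H$ is the value of $\ch_m(\xi)$ on an effective $m$-cycle of $Y$.

By Corollary \ref{cor:min}, applied to $H$ and a multiple of $\Lambda$, there is a $B$-fixed point $Z\in H$ with
\[
\ch_m(\xi_F)\cdot[\cZ]\ge\zeta_\Lambda(Z).
\]
The fibres of $\cZ$ and the subscheme $Z$ belong to one connected flat family. So $f\cdot\ch_{m-1}(\theta_F)\cdot[\cZ]=\ch_{m-1}(\theta)\cdot[Z]$. Now \eqref{eq:s} gives $\eta\cdot[\cZ]\ge\eta\cdot s(Z)\ge0$. \qed

\begin{proof}[Proof of Corollary \ref{cor:flag}]
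Schubert classes are numerically independent on $G/P$. Suppose that $\sum a_ws(S_w)+\sum b_wv(S_w)=0$. By Lemma \ref{lem:span}, pairing with the classes $f\cdot\ch_{m-1}(\theta_F)$ gives $a_w=0$. Pairing with the classes $\ch_m(\xi_F)$ then gives $b_w=0$.

The bundle $M_\lambda|_{S_w}$ has a rational section which is invertible on the open cell and is a $B$-eigenvector of character $w\lambda$. Its divisor is a combination of Schubert varieties, so it equals $\sum c_{w,w'}(\lambda)S_{w'}$. This section twists to a rational section of $\cL_\lambda-\pi^*(F_{B,n}\times_Bk_{w\lambda})$ on $F_{B,n}\times_BS_w$. We obtain \eqref{eq:chevalley} with $s_n,\delta_n$ in place of $s,\nu$, and we pass to the limit.
\end{proof}

\section{Number fields}

We now use the notation of \S\ref{intro:nf}.

\begin{thm}\label{thm:nf}
There is a constant $c=c(G,V,Y)$ such that, for every number field $K$ and every $g\in G(\A_K)$,
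\[
\Sigma_{t-2c}\subseteq\gamma Y_{<t-c}\subseteq Z_t\subseteq\Sigma_t\qquad(t\in\R)
\]
for some $\gamma\in G(\Qb)$ and some dominant $\nu\in X(T)^\vee_\R$. The pair $(\gamma,\nu)$ can be chosen independently of $V$ and $Y$.
\end{thm}

\subsection{Absolute reduction theory}
All quantities below are unchanged by finite extensions of $K$. We therefore take $K$ totally imaginary, enlarge it whenever needed, and write $\A=\A_K$. For an idele $r$, an adele $z$ and $\kappa\in G(\A)$, put
\begin{gather*}
\log|r|=\sum_vn_v\log|r_v|_v,\qquad h(z)=\sum_vn_v\log^+|z_v|_v,\\
|\kappa|_V=\sum_vn_v\log\max\big(\|\kappa_v\|_v,\|\kappa_v^{-1}\|_v\big),
\end{gather*}
with operator norms on $V$. Then $|\kappa\kappa'|_V\le|\kappa|_V+|\kappa'|_V$ and $|h_{\kappa g}-h_g|\le|\kappa|_V$.

For $\delta\in X(T)^\vee_\R$, let $a_\delta\in T(\A)$ be trivial at the finite places and satisfy $\chi(a_\delta)_v=e^{-\pr{\delta}{\chi}}$ at the infinite places. The theorem will follow from the next statement.

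\begin{prop}\label{prop:split}
For every $g\in G(\A)$ there are $\gamma\in G(\Qb)$ and a dominant $\nu$ such that $g\gamma=\kappa a_\nu$, where $|\kappa|_V\le c_1(G,V)$ for every representation $V$. The constant $c_1(G,V)$ does not depend on $K$ or $g$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
Every subvariety of $\PP^{n-1}_{\Qb}$ has a dense set of points of bounded height $h_1$: take preimages of points whose coordinates are roots of unity under a finite linear projection. Choose a bound $c_2\ge0$ valid for all components of the finitely many intersections of $Y$ with coordinate subspaces. Put $c=c_1+c_2$, and take $\gamma,\nu,\kappa$ from Proposition \ref{prop:split}.

At an infinite place, $a_\nu$ multiplies the $i$-th coordinate by $e^{\pr{\nu}{\chi_i}}$. So if $y\in Y_{<t-c}$ and $h_1(y)\le c_2$, then
\[
h_g(\gamma y)\le c_1+h_{a_\nu}(y)<c_1+(t-c)+c_2=t.
\]
Such points are dense in $Y_{<t-c}$, and $\gamma Y=Y$. Hence $\gamma Y_{<t-c}\subseteq Z_t$.

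For the other inclusions we use the slope inequalities and the invariance of the Harder--Narasimhan filtration under finite extensions \cite[Appendix A]{Bost96}. A point $y$ defines a quotient line of $E$ of degree $h_g(y)$. If $y\notin\Sigma_t$, then $E^{\ge t}$ maps nontrivially to this line, so $h_g(y)\ge t$. Hence $Z_t\subseteq\Sigma_t$.

Finally, since $g\gamma=\kappa a_\nu$, the linear form $y_i\circ\gamma^{-1}$ spans a line in $E$ of degree at least $\pr{\nu}{\chi_i}-c_1$. If $\pr{\nu}{\chi_i}\ge t-c$, this degree is at least $t-2c$, so the line lies in $E^{\ge t-2c}$. These forms cut out $\gamma Y_{<t-c}$ in $Y$. Hence $\Sigma_{t-2c}\subseteq\gamma Y_{<t-c}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}
We follow the classical construction of Siegel sets \cite{Godement}. In place of Minkowski's theorem we use the following case of \cite[Theorem 6.3]{RT}: for every $m\in\GL_2(\A)$ there is a basis $e_1,e_2$ of $\Qb^2$ with
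\begin{equation}\label{eq:RT}
h_m(e_1)+h_m(e_2)\le\log|\det m|+1.
\end{equation}

\begin{lem}\label{lem:approx}
Let $r$ be an idele and $z$ an adele.
\begin{enumerate}
\item There is $q\in\Qb$ with $h(z+rq)\le\max(\log|r|,0)+1$.
\item If $\log|r|=0$, there is $q\in\Qb^\times$ with $\sum_vn_v\big|\log|r_vq|_v\big|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $m=\left(\begin{smallmatrix}r&z\\0&1\end{smallmatrix}\right)$. Then $h_m(1,0)=\log|r|$ and $h_m(q,1)\ge h(z+rq)\ge0$. One vector of the basis in \eqref{eq:RT} is proportional to some $(q,1)$, and the other has height at least $\min(\log|r|,0)$. Subtracting gives the claim.

(2) The group of idele classes of norm one of $K$ is compact. So there is a constant $c_K$ such that, for each $N\ge1$, some $q_N\in K^\times$ satisfies $\sum_vn_v\big|\log|r_v^Nq_N|_v\big|\le c_K$. Take $N\ge c_K$, and let $q$ be an $N$-th root of $q_N$.
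\end{proof}

Fix a Chevalley model of $G$ over $\mathbb Z$, with root subgroups $x_\beta:\mathbb G_a\to G$ and homomorphisms $\varphi_\alpha:\SL_2\to G$ for the simple roots $\alpha$. Let $\Omega_v=G(\cO_v)$ at finite places. At infinite places let $\Omega_v$ be the standard maximal compact subgroup of $G(\mathbb C)$. It is stable under complex conjugation and contains the groups $\varphi_\alpha(\mathrm{SU}_2)$. Put $\Omega=\prod_v\Omega_v$. The matrix coefficients of $V$ have a common denominator in $\mathbb Z$, so $|\cdot|_V$ is bounded on $\Omega$ independently of $K$.

By the Iwasawa decomposition, any $g'\in G(\A)$ can be written $\omega b$ with $\omega\in\Omega$ and $b\in B(\A)$. Define $\delta(g')\in X(T)_\R^\vee$ by $\pr{\delta(g')}{\chi}=-\log|\chi(b)|$. This does not depend on the decomposition.

\medskip\noindent\emph{Step 1: an almost dominant reduction.}
Let $2\rho$ be the sum of the positive roots, and let $e$ be a $B$-eigenvector of character $2\rho$ in some representation. For $\gamma\in G(\Qb)$, the number $h_g(\gamma e)$ differs from $-\pr{\delta(g\gamma)}{2\rho}$ by a bounded amount, and $h_g$ is bounded below. So $\pr{\delta(g\gamma)}{2\rho}$ is bounded above. Choose $\gamma_1$ for which it is within $1$ of its supremum. Write $g\gamma_1=\omega b$ and $\delta=\delta(g\gamma_1)$. We claim that
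\begin{equation}\label{eq:dom}
\pr{\delta}{\alpha}\ge-2\qquad\text{for every simple root }\alpha.
\end{equation}

Let $P_\alpha\supseteq B$ be the minimal parabolic subgroup attached to $\alpha$. Its action on $P_\alpha/B\simeq\PP^1$ gives $\psi:P_\alpha\to\PGL_2$, with $\psi\circ\varphi_\alpha$ the standard map. The group $B$ is the preimage of the upper triangular matrices, and on $B$ the character $\alpha$ is the ratio of the diagonal entries.

Lift $\psi(b)$ to $m\in\GL_2(\A)$. By \eqref{eq:RT} there is $s\in\SL_2(\Qb)$ whose first column $e_1$ satisfies $2h_m(e_1)\le\log|\det m|+1$. Write $ms=\omega_0m'$, where $m'$ is upper triangular and the components of $\omega_0$ lie in $\SL_2(\cO_v)$ or $\mathrm{SU}_2$. Then $b'=\varphi_\alpha(\omega_0)^{-1}b\,\varphi_\alpha(s)$ lies in $B(\A)$, and
\[
\log|\alpha(b')|=2h_m(e_1)-\log|\det m|\le1.
\]
So $\delta'=\delta(g\gamma_1\varphi_\alpha(s))$ satisfies $\pr{\delta'}{\alpha}\ge-1$.

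The character $2\rho-\alpha$ is orthogonal to $\alpha^\vee$. It therefore extends to $P_\alpha$, and it is trivial on $\varphi_\alpha(\SL_2)$. Thus $\pr{\delta'-\delta}{2\rho-\alpha}=0$. By the choice of $\gamma_1$ we get $\pr{\delta'-\delta}{\alpha}=\pr{\delta'-\delta}{2\rho}\le1$, and \eqref{eq:dom} follows.

\medskip\noindent\emph{Step 2: the unipotent part.}
Write $b=ua$ with $u$ unipotent and $a\in T(\A)$. List the positive roots $\beta_1,\dots,\beta_N$ by nondecreasing height. Let $U_i$ be the product of the root subgroups of $\beta_i,\dots,\beta_N$, so that $U_i/U_{i+1}\simeq\mathbb G_a$ and $U_{N+1}=1$. By \eqref{eq:dom}, the numbers $\log|\beta_i(a)|$ are bounded above by a constant $c_G\ge0$ depending only on $G$.

We choose $q_i\in\Qb$ inductively so that
\[
u\,a\,x_{\beta_1}(q_1)\cdots x_{\beta_i}(q_i)\,a^{-1}=x_{\beta_1}(z_1)\cdots x_{\beta_i}(z_i)\,u_{i+1},
\]
with $u_{i+1}\in U_{i+1}(\A)$ and $h(z_i)\le c_G+1$. We start from $u_1=u$. If $u_i$ has image $z$ in $(U_i/U_{i+1})(\A)$, then $u_i\,a\,x_{\beta_i}(q)\,a^{-1}$ has image $z+\beta_i(a)q$. So Lemma \ref{lem:approx}(1) provides $q_i$. Put $\gamma_2=x_{\beta_1}(q_1)\cdots x_{\beta_N}(q_N)$.

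\medskip\noindent\emph{Step 3: the torus part.}
Every character takes a value of norm one on $aa_\delta^{-1}$. By Lemma \ref{lem:approx}(2), there is $\gamma_3\in T(\Qb)$ such that $a'=a\gamma_3a_\delta^{-1}$ satisfies $\sum_vn_v\big|\log|\chi(a'_v)|_v\big|\le1$ for all $\chi$ in a fixed basis of $X(T)$.

Let $2\rho^\vee$ be the sum of the positive coroots, and put $\nu=\delta+2\rho^\vee$. By \eqref{eq:dom}, $\nu$ is dominant. With $\gamma=\gamma_1\gamma_2\gamma_3$ we have
\[
g\gamma=\kappa a_\nu,\qquad \kappa=\omega\,x_{\beta_1}(z_1)\cdots x_{\beta_N}(z_N)\,a'\,a_{-2\rho^\vee}.
\]
The entries of $x_\beta(z)^{\pm1}$ on $V$ are fixed polynomials in $z$, so $|x_\beta(z)|_V$ is bounded in terms of $V$ and $h(z)$. Thus $|\cdot|_V$ is bounded on each factor of $\kappa$ by a constant depending only on $G$ and $V$. \qed

\section{Non-reductive groups and higher-dimensional bases}

We return to an algebraically closed field $k$ of any characteristic. For a family $\cW$ over a curve, with a line bundle, let $\overline Z_t(\cW)$ be the closure in $\cW$ of the union of the horizontal curves of height less than $t$. Let $B_2\subseteq\SL_2$ be a Borel subgroup, so that $\SL_2\to\PP^1$ is a principal $B_2$-bundle.

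\begin{thm}\label{thm:borel}
Let $p:\cW\to\PP^1$ be a surjective morphism from a projective variety, and let $\cN$ be ample on $\cW$. There are a projective $B_2$-variety $Y$ with an ample linearized line bundle, and an open subset of $\cX=\SL_2\times_{B_2}Y$ isomorphic to $\PGL_2\times\cW$, such that
\[
\overline Z_t(\cX)\cap(\PGL_2\times\cW)=\PGL_2\times\overline Z_t(\cW)\qquad\text{for all }t.
\]
There is an example in which $Y$ is smooth and the essential minimum is $(11-\sqrt5)/6$.
\end{thm}

Let $S$ be a normal projective variety of dimension $n$ with an ample line bundle $H$. For a family over $S$ with a line bundle $\cL$, the height of a point $x$ of the generic fibre over $\overline{k(S)}$ is $\cL\cdot H^{n-1}\cdot\overline{\{x\}}/\deg(x)$.

\begin{thm}\label{thm:base}
Suppose $n\ge2$. For every sufficiently large integer $d$ there is a $\PP^{n-1}$-bundle over $S$ on which every point has relative anticanonical height at least $d$.
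\end{thm}

Here $G=\PGL_n$, and the numbers $\pr{\nu}{w\lambda}$ sum to zero for every $\nu$. So neither Theorem \ref{A} nor Theorem \ref{D} has an analogue for $\overline{k(S)}$-points. Theorem \ref{A} does apply on the generic complete intersection curve of $S$, but the function field of that curve is transcendental over $k(S)$.

\subsection{Proof of Theorem \ref{thm:borel}}
Fix a positive integer $a$ larger than the essential minimum of $(\cW,\cN)$. View the points of $\PP^1$ as lines in $k^2$, and let $\PP^3$ be the space of nonzero $2\times2$ matrices up to scalars. Put
\[
\cX=\{(g,w,u)\in\PP^3\times\cW\times\PP^1: g(p(w))\subseteq u\},\qquad \cL=\cO_{\PP^3}(a)\boxtimes\cN,
\]
and regard $\cX$ as a family over $\PP^1$ by means of $u$.

The group $\SL_2$ acts on $\cX$ by $s(g,w,u)=(sg,w,su)$, and $\cL$ is linearized. So $\cX=\SL_2\times_{B_2}Y$, where $Y$ is the fibre over the $B_2$-fixed point. This fibre is a $\PP^2$-bundle over $\cW$, and $\cL|_Y$ is ample. The open set $\det g\ne0$ of $\cX$ is $\PGL_2\times\cW$.

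If $\Gamma\subseteq\cW$ is a horizontal curve and $g\in\PGL_2(k)$, then $\{g\}\times\Gamma$ has the same height as $\Gamma$. This gives the inclusion $\supseteq$ for all $t$, and equality for $t\ge a$. For $t\le0$ both sides are empty, because $\cL$ and $\cN$ are nef.

Let $0<t<a$, and let $(g,w,u):D\to\cX$ be the normalization of a horizontal curve of height less than $t$ which meets the open set. The matrix $g$ gives a nonzero map
\[
g^*\cO(-1)\otimes(p\circ w)^*\cO(-1)\longrightarrow u^*\cO(-1),
\]
so $\deg u\le\deg g^*\cO(1)+\deg(p\circ w)$. Therefore
\[
a\deg g^*\cO(1)+\deg w^*\cN<t\deg u\le t\deg g^*\cO(1)+t\deg(p\circ w).
\]
It follows that $0\le\deg w^*\cN<t\deg(p\circ w)$. So $w(D)$ is a horizontal curve of height less than $t$, which gives the inclusion $\subseteq$.

For the example we use the round nef cone of an abelian surface, as in \cite{Cutkosky}. On the square $J$ of an elliptic curve, let $F_1,F_2$ be fibres of the two projections and let $\Delta$ be the diagonal. Put $A=F_1+2F_2+\Delta$ and $N=3(F_1+F_2)$. Then $(A-tN)^2=10-30t+18t^2$. So $A-tN$ is nef exactly when $t\le t_0=(5-\sqrt5)/6$, and on $J$ nef and pseudo-effective classes coincide.

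Let $\cW\subseteq J\times\PP^1$ be the blow-up of the base points of a general pencil in $|N|$, with exceptional divisor $R$. Its fibre class is $f=N-R$, and $\cN=A+f$ is ample. Since $A-t_0f=(A-t_0N)+t_0R$, every horizontal curve not contained in $R$ has height at least $1+t_0$. For $t>t_0$, some very ample class on $J$ has negative intersection with $A-tN$. Its general members avoid the base points and have height less than $1+t$. So the essential minimum of $\cW$, and hence of $\cX$, is $1+t_0$. \qed

\subsection{Proof of Theorem \ref{thm:base}}
Let $I\subseteq\PP^n\times(\PP^n)^\vee$ be the incidence variety of points and hyperplanes, and let $H_1,H_2$ be the two hyperplane classes. The first projection is a $\PP^{n-1}$-bundle with relative anticanonical class $nH_2-H_1$.

Fix a line $\ell\subseteq\PP^n$ and a point $q\in\ell$. On the preimage of $\ell$ in $I$, the divisor where the hyperplane contains $q$ has class $H_2$. It contains the fibre over $q$, which has class $H_1$. So $H_1^{n-1}(H_2-H_1)$ is an effective class on $I$. Since $I$ is homogeneous, a general translate of an effective cycle meets any given subvariety properly \cite{Kleiman}. Hence
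\[
H_2H_1^{n-1}\cdot\Gamma\ge H_1^n\cdot\Gamma\qquad\text{for every effective $n$-cycle $\Gamma$ on $I$.}
\]

For large $d$ there is a finite morphism $S\to\PP^n$ which pulls $\cO(1)$ back to $dH$. Put $\cX=S\times_{\PP^n}I$. For a point $x$ of its generic fibre, let $\Gamma$ be the push-forward of $\overline{\{x\}}$ to $I$. Then $H_1^n\cdot\Gamma=d^n(H^n)\deg(x)$, and the height of $x$ is
\[
\frac{(nH_2-H_1)H_1^{n-1}\cdot\Gamma}{d^{n-1}\deg(x)}\ \ge\ (n-1)\,d\,(H^n)\ \ge\ d.
\]
This proves the theorem. \qed

\end{document}
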